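\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dens}{dens}
\allowdisplaybreaks

\title{\bf A note on Erd\H os's integer dilation problem for rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a set $\A \subset [2,\infty)$ \emph{separated} if $|n\alpha-\beta| \geq 1$ for all distinct $\alpha,\beta \in \A$ and all positive integers $n$. Erd\H os proved in 1935 that separated sets of integers satisfy
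$$
\sum_{\alpha \in \A} \frac{1}{\alpha \log \alpha} < \infty,
$$
and asked in 1948 whether this remains true for real numbers. Koukoulopoulos, Lamzouri and Lichtman recently obtained the weaker conclusion that every separated set has logarithmic density zero. We show that the series converges, and is bounded by an absolute constant, for all separated sets of \emph{rational} numbers in which the denominator of each element $\alpha$ is at most $\exp((\log \alpha)^c)$. Here $c>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

We say that a set $\A \subset [2,\infty)$ is \emph{separated} if
\begin{equation} \label{sep}
|n\alpha-\beta| \geq 1 \qquad \textrm{for all distinct $\alpha,\beta \in \A$ and all $n \in \N$.}
\end{equation}
A set of integers is separated exactly when it is primitive, that is, when none of its elements divides another. For such sets Erd\H os~\cite{e35} proved that
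\begin{equation} \label{esum}
\sum_{\alpha \in \A} \frac{1}{\alpha \log \alpha} < \infty.
\end{equation}
His \emph{integer dilation approximation problem}~\cite{e48}, posed in 1948, asks whether every separated set satisfies~\eqref{esum}, or at least
\begin{equation} \label{logd}
\sum_{\alpha \in \A,~\alpha \leq x} \frac{1}{\alpha} = o(\log x).
\end{equation}
Haight~\cite{haight} proved~\eqref{logd} when all ratios of distinct elements are irrational, and Koukoulopoulos, Lamzouri and Lichtman~\cite{kll} proved it in general. Their theorem gives no rate, and bounds the partial sums of~\eqref{esum} only by $o(\log\log x)$. The question about~\eqref{esum} is recorded as open in~\cite{chains}. For sets of rationals one can apply the theorem of Erd\H os to each denominator in turn, but this yields convergence only when finitely many denominators occur. We prove~\eqref{esum} for rationals whose denominators may be arbitrary integers up to a bound which grows faster than every power of $\log \alpha$. Write $q(r)$ for the denominator of $r \in \Q$ in lowest terms.

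\begin{theorem} \label{th1}
There are absolute constants $c>0$ and $C_0$ with the following property. If $\A \subset \Q \cap [2,\infty)$ is separated and
\begin{equation} \label{den}
q(\alpha) \leq \exp\left((\log \alpha)^c\right) \qquad \textrm{for all \quad $\alpha \in \A$,}
\end{equation}
then
$$
\sum_{\alpha \in \A} \frac{1}{\alpha \log \alpha} \leq C_0.
$$
\end{theorem}

Nothing is assumed about the numerators, or about the number or the factorisation of the denominators. Condition~\eqref{den} is needed in our sieve estimates, and we make no claim about arbitrary sets of real numbers.

As in~\cite{haight,kll}, we use the fact that large elements of $\A$ lie in the set left uncovered by unit intervals around the multiples of small elements. If this set has density $u$, one expects further elements contributing $S$ to~\eqref{esum} to reduce its density by at least about $Su$. Such an estimate would not give convergence. The additional point is that a primitive set which is confined to the uncovered set has more multiples than the argument of Erd\H os accounts for. This improves the reduction to $Su$ times a power of $\log(1/u)$, which is enough.\\

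Theorem~\ref{th1} has the following two consequences.

\begin{corollary} \label{co1}
Let $\varrho>0$, and let $\A \subset \varrho\Q \cap [2,\infty)$ satisfy $q(\alpha/\varrho) \leq \exp((\log \alpha)^c)$ for all $\alpha \in \A$. If the series in~\eqref{esum} diverges, then for every $\varepsilon>0$ there are infinitely many pairs of distinct $\alpha,\beta \in \A$ such that $|n\alpha-\beta|<\varepsilon$ for some $n \in \N$.
\end{corollary}

\begin{corollary} \label{co2}
If $Q \geq 16$ and $\A$ is a separated set of rationals with denominators at most $Q$, then $\sum_{\alpha \in \A} 1/(\alpha \log \alpha) \ll \log\log Q$.
\end{corollary}

Indeed, if there were only finitely many pairs in Corollary~\ref{co1}, then deleting them and multiplying $\A$ by $M/\varrho$, for a large integer $M$, would produce a set contradicting Theorem~\ref{th1}. In Corollary~\ref{co2} the elements with $(\log \alpha)^c<\log Q$ contribute $O(\log\log Q)$ because they are $1$-spaced, and Theorem~\ref{th1} applies to the others. Treating the denominators separately would give $O(Q^2)$.

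The history of the problem is described in~\cite{kll}. For the classical theory of primitive sets see~\cite[Chapter V]{hr}, and for recent developments see~\cite{chains}.\\

\section{Proof of Theorem}

We may assume that $\A$ is finite. All implied constants are absolute. We put $P(y)=\prod_{p \leq y} p$, and $[r]_y=\prod_{p \leq y} p^{v_p(r)}$ for $r \neq 0$. Lebesgue measure is denoted by $|\cdot|$. Periodic sets and functions always have integer periods. We write $\E f$ for the mean value of a periodic function, and $\mu(W)=\E \one_W$ for a periodic measurable set $W \subset \R$. For a periodic set $R \subset \Q$ with bounded denominators we put
$$
N_R(z)=\#\big(R \cap [z,z+1)\big), \qquad \dens R=\E N_R, \qquad U(R)=\{z \in \R:~N_R(z)=0\}.
$$
We call such a set \emph{invariant} if, for some $M \in \N$, membership of $r$ in $R$ depends only on the order of $r$ in $\Q/M\Z$. The same then holds for all multiples of $M$, so finite unions and differences of invariant sets are invariant. For rational $\sigma>0$ and $P \in \N$ the set
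$$
R(\sigma,P)=\{\sigma n:~n \in \Z,~\gcd(n,P)=1\}
$$
is invariant, as one sees by taking $M/\sigma$ to be a multiple of $P$.

The first lemma is a form of the variance estimate of Koukoulopoulos, Maynard and Yang~\cite[Theorem 2]{kmy}. It says that if $\psi:\N \to [0,1/2]$ has finite support and $\Psi=2\sum_q \psi(q)\varphi(q)/q$, then the number of reduced fractions $a/q$ with $|x-a/q|<\psi(q)/q$ has variance at most $\Psi+O(\Psi^{3/2})$ over $x \in [0,1]$. This holds for all $\Psi \geq 0$.

\begin{lemma} \label{lemma1}
Let $R$ be invariant and $D=\dens R$.
\begin{itemize}
\item[(a)] If $D \leq 1$, then $\E \big(N_R(N_R-1)\big) \ll D^{3/2}$.
\item[(b)] If $W$ is periodic, $\mu(W)>0$ and $\E(\one_W N_R) \leq \mu(W)D/2$, then $D \ll \mu(W)^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $\E(N_R-D)^2 \leq D+O(D^{3/2})$. If every order $q$ occurring in $R$ is at most $M$, this is the quoted estimate, with $x=(z+1/2)/M$ and $\psi(q)=q/(2M)$ for these $q$. In general take $M=l!$ and let $l \to \infty$. A reduced fraction $a/b$ has order greater than $M$ only if $\gcd(a,M)<b$. As $b$ is bounded, the density of such points of $R$ tends to zero. Since $N_R$ is bounded, the claim follows by omitting them and passing to the limit. Part (a) is now immediate. In (b) the Cauchy--Schwarz inequality gives $(\mu(W)D/2)^2 \ll \mu(W)(D+D^{3/2})$.
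\end{proof}

We will have to estimate $U(R)$ on intervals much shorter than its period. Let $Z$ be sufficiently large, and put $Y=\exp(Z^3)$. A function on $\Z$ has \emph{level} $N$ if it is a sum of at most $N$ functions, each bounded by $N$ in absolute value and each with period at most $N$. By its periods we mean those of the summands. Circuits consist of NOT gates and of AND and OR gates with unbounded fan-in. A set $G \subset \Z$ is \emph{simple} if $\one_G(n)$ is computed by a circuit of depth at most $100$ and size at most $\exp(Z^7)$, whose inputs are conditions $n \equiv a \pmod{p^v}$ with $p \leq Y$ and $p^v \leq \exp(Z^6)$.

We use Braverman's theorem~\cite{brav}, in the equivalent form given by Bazzi's duality argument~\cite{bazzi}: a function on the Boolean cube computed by a circuit of bounded depth and size $m$ lies pointwise between two polynomials of degree $(\log(m/\varepsilon))^{O(1)}$ whose means differ by at most $\varepsilon$. Part (b) of the next lemma is the standard approximate counting construction (see~\cite{ab,stock}).

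\begin{lemma} \label{lemma2}
\begin{itemize}
\item[(a)] For every simple $G$ there are functions $G^- \leq \one_G \leq G^+$ of level $\exp(Z^{O(1)})$, with periods composed of primes $p \leq Y$, such that $\E(G^+-G^-) \leq \exp(-Z^8)$.
\item[(b)] For $M \geq 3$ and $s \geq 1$ there is a circuit of depth $4$ and size $M^{O(1)}$ on $M$ bits which accepts all inputs with at least $2s$ ones and rejects all inputs with at most $s$ ones.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $p \leq Y$ let $q_p$ be the largest power of $p$ up to $\exp(Z^6)$. Generate $n \bmod q_p$ as $\lfloor q_p x_p \rfloor$, with independent uniform $x_p \in [0,1)$, and consider the first $b=\lceil 2Z^8 \rceil$ binary digits of each $x_p$. The event $E$ that these digits fail to determine all the residues has probability at most $Y\exp(Z^6)2^{-b}$. Both $G \cup E$ and $G \setminus E$ are computed from the digits by circuits of bounded depth and size $\exp(O(Z^8))$. Take an upper polynomial for the first and a lower polynomial for the second, with $\varepsilon=\exp(-Z^8)/4$. Each is a combination of $\exp(Z^{O(1)})$ Walsh functions of degree $Z^{O(1)}$, with coefficients bounded by $2$. Their conditional expectations given the residues have the required properties.

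(b) Select each bit with probability $1/(2s)$ and take the OR. In the two cases this accepts with probability at least $1-1/e$ and at most $1/2$, respectively. With $r=\lceil 10\log_2 M \rceil$, take the AND of $r$ independent copies, then the OR of $2^{r-1}$ independent copies of the result, and then the AND of $2M$ independent copies of that. The error probabilities are now at most $2M\exp(-M^3/2)$ and $4^{-M}$. Both are smaller than $2^{-M}$, so some choice works for all inputs.
\end{proof}

Let $\cQ$ be the set of rationals with denominator at most $e^Z$. The function $w$ in the following sieve estimate will later be used to exclude unit intervals in which multiples tend to cluster.

\begin{lemma} \label{lemma3}
There is an absolute integer $K \geq 100$ such that the following holds. Let $k \leq Z$ be a positive integer, $y \geq \exp(Z^K)$ and $T \geq y^{Kk}$. Let $C \subset \cQ$ be a disjoint union of sets $R(\sigma,P(x))$, where $2 \leq x \leq y$ is an integer, $\sigma=[\sigma]_x$, and the numerator of $\sigma$ is at most $y^2$. Put $U=U(C)$. Let $w:\cQ \to [0,1]$ be periodic, with $w(r)$ depending only on $[r]_Y$ for $r \neq 0$, and put
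$$
\Phi(z)=\sum_{r \in \cQ \cap [z,z+1)} w(r).
$$
\begin{itemize}
\item[(a)] We have $\big|U \cap \{\Phi \geq 1\} \cap [T,4T]\big| \ll \big(\mu(U \cap \{\Phi \geq 1/3\})+e^{-k}\big)T$.
\item[(b)] Let $\xi \in \cQ$ be positive, and let $\gamma$ be the mean of $|U \cap \{\Phi \leq 4\} \cap (\xi n-1,\xi n]|$ over the integers $n$ coprime to $P(y)$. Then
$$
\sum_{T<p \leq 2T} \big|U \cap \{\Phi<1\} \cap (\xi p-1,\xi p]\big| \ll (\gamma+e^{-k})\frac{T}{\log T}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a \in (0,1)$. In (a) put $z=n+a$ and $\xi=1$, and let $t_1,\dots,t_\nu$ be the elements of $\cQ \cap [a,a+1)$. In (b) put $z=\xi n-a$, and let $t_1,\dots,t_\nu$ be the non-zero rationals in $[-a,1-a)$ with denominator at most $e^{2Z}$. Then $\nu \leq e^{4Z}$, and the points of $\cQ \cap [z,z+1)$ are among the numbers $r_i=\xi n+t_i$, apart from $\xi n$ in case (b). For $n$ coprime to $P(y)$ the truth of $\xi n \in C$ does not depend on $n$. So in (b) we may assume that $\xi n \notin C$, as otherwise the sum vanishes.

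We regard $n$ as a Haar-random element of $\prod_p \Z_p$. Let $\Omega$ be the whole space in (a), and the event that $n$ is coprime to $P(y)$ in (b). Write $\Omega=\Omega_1 \cap \Omega_2$, where $\Omega_1$ concerns the primes $p \leq Y$ and $\Omega_2$ the others. Then $\Omega_1$ is simple and $\p(\Omega_1) \gg Z^{-3}$. Let $F$ be the number of $i$ with $r_i \in C$, and let $\Phi'=\sum_i w(r_i)$, where $w=0$ outside $\cQ$. Put
$$
J=\{\Phi' \geq 1\},~J'=\{\Phi' \geq 1/3\} \quad \textrm{in (a)}, \qquad J=\{\Phi'<1\},~J'=\{\Phi'<3\} \quad \textrm{in (b)}.
$$
We will construct a function $f$ of level $y^{O(k)}$, with periods composed of primes $p \leq y$, such that
\begin{equation} \label{major}
f \geq \one_{\Omega \cap J \cap \{F=0\}}, \qquad \E f \leq \p(\Omega \cap J' \cap \{F=0\})+O(e^{-k}\p(\Omega)).
\end{equation}
The implied constants here do not depend on $K$, once $K$ is large enough.

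\emph{Small primes.} Let $\tau_i=[r_i]_Y$. As $q(r_i) \leq e^{3Z}<Y$, this determines $q(r_i)$ and $w(r_i)$. Let $G_0$ be the event that all $\tau_i$ have numerator at most $\exp(Z^5)$. We can write $r_i=(a_i n+b_i)/c_i$ with integers $a_i,b_i,c_i$ such that $1 \leq c_i \leq e^{3Z}$ and $0<|b_i| \leq 2e^{3Z}$. Rankin's trick with exponent $1/\log Y$, applied to $(a_i n+b_i)/\gcd(a_i,b_i)$, gives
$$
1-\p(G_0) \ll \nu \exp(-Z^2).
$$
On $G_0$ each $\tau_i$ takes at most $\exp(Z^5+3Z)$ values, and each value is specified by $O(Y)$ congruences and negated congruences. Thus $G_0$ is simple.

Given numbers $g(i,\tau) \in [0,1]$ and $s \geq 1/3$, apply Lemma~\ref{lemma2}(b), with threshold $10\nu s$, to the $10\nu^2$ conditions $g(i,\tau_i) \geq l/(10\nu)$, where $1 \leq l \leq 10\nu$. We obtain a simple subset of $G_0$ which contains $G_0 \cap \{\sum_i g(i,\tau_i) \geq 3s\}$ and is contained in $\{\sum_i g(i,\tau_i) \geq s\}$. We call it a \emph{test at $s$}. Using a test for $\Phi'$, or its complement in $G_0$, we find a simple set $G$ with $G_0 \cap J \subset G \subset G_0 \cap J'$.

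\emph{Large primes.} A prime $p>Y$ cannot divide two of the $r_i$, nor both $r_i$ and $n$. Given $\Omega_2$, it divides any one $r_i$ with probability at most $1/(p-1)$. Summing an error $O(m^2/p^2)$ over $p>Y$, we obtain the following.
\begin{itemize}
\item[$(*)$] Given $\Omega_2$, the joint law of the vectors $(v_p(r_i))_{p>Y}$ for any $m$ indices $i$ is within $O(m^2/Y)$ in total variation of the product of their laws.
\end{itemize}
When $\tau_i=\tau$, the condition $r_i \in C$ is an event $E_{i,\tau}$ depending only on the primes in $(Y,y]$. It is a disjoint union of at most $y^3$ events of the form
\begin{equation} \label{pattern}
[r_i]_x/[r_i]_Y=d, \qquad \textrm{where} \quad Y \leq x \leq y,~d \leq y^2.
\end{equation}
Put $\theta_i=\p(E_{i,\tau} \mid \Omega_2)$ when $\tau_i=\tau$, and $\Theta=\sum_i \theta_i$. On $G_0$ define $\vartheta=2^{-l}$, where $l$ is the largest positive integer for which a test for $\Theta$ at $2^l k$ accepts, and $l=0$ if there is none. Then $l \ll Z$, the level sets of $\vartheta$ are simple, and
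$$
\vartheta\Theta \leq 6k, \qquad \vartheta\Theta \geq k \quad \textrm{if $\vartheta<1$}.
$$
Let $\kappa=40k$ and $B=\sum_{m=0}^{\kappa} (-\vartheta)^m \binom{F}{m}$. By the Bonferroni inequalities
$$
\one_{\{F=0\}} \leq (1-\vartheta)^F \leq B \leq (1-\vartheta)^F+\vartheta^{\kappa+1}\binom{F}{\kappa+1}.
$$
Condition on $\Omega_2$ and on the coordinates of $n$ at the primes $p \leq Y$. The total error from using $(*)$ for all sets of at most $\kappa+1$ indices is $\exp(O(Z^2))/Y \leq e^{-Z}$. Up to this error, $\vartheta^m\binom{F}{m}$ has conditional mean at most $(6k)^m/m!$, which is at most $e^{-k}$ for $m=\kappa+1$. So if $\vartheta=1$, the conditional mean of $B-\one_{\{F=0\}}$ is $O(e^{-k})$. If $\vartheta<1$, the conditional mean of $B$ is at most $\prod_i(1-\vartheta\theta_i)+O(e^{-k}) \ll e^{-k}$. Hence
$$
f_0=\one_\Omega\,(\one_G B+1-\one_{G_0})
$$
satisfies~\eqref{major}.

\emph{Reducing the level.} Expand $B$ over the sets $S$ of at most $\kappa$ indices, and split according to the values of $\vartheta$ and of $\tau_i$ for $i \in S$. There are at most $\exp(Z^7)$ such choices. Splitting further by~\eqref{pattern}, we get
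$$
f_0=\sum_{\ell} \epsilon_\ell \one_{G_\ell}\one_{H_\ell}, \qquad |\epsilon_\ell| \leq 1,
$$
with $y^{O(k)}$ terms. Here $G_\ell$ is simple, $H_\ell$ is the intersection of $\Omega_2$ with at most $\kappa$ events~\eqref{pattern} for distinct $i$, and
\begin{equation} \label{abs}
\sum_\ell |\epsilon_\ell|\p(G_\ell)\p(H_\ell) \ll e^{6k}\p(\Omega), \qquad \sum_\ell \p(H_\ell) \ll \exp(Z^7)\p(\Omega_2).
\end{equation}
A non-empty $H_\ell$ is obtained from one residue class, to a modulus at most $y^{2\kappa}$, by removing for each $p \in (Y,y]$ a proportion at most $(\kappa+1)/p$ through a condition on the next $p$-adic digit. This is a sieve of dimension $\kappa+1$, and the constant in the dimension condition is bounded because $\kappa \ll \log Y$. The fundamental lemma~\cite[Lemma 6.8]{fi} provides upper and lower sieve weights bounded by $1$, supported up to $y^s$, and with relative error $O(e^{9(\kappa+1)-s})$, for any $s \geq 9\kappa+10$. So there are functions $H_\ell^- \leq \one_{H_\ell} \leq H_\ell^+$ of level $y^{O(k)}$, with periods composed of primes in $(Y,y]$, such that $\E(H_\ell^+-H_\ell^-) \leq e^{-7k}\p(H_\ell)$. With $G_\ell^\pm$ from Lemma~\ref{lemma2}(a) we have, as in the vector sieve of~\cite{bf},
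$$
G_\ell^+H_\ell^--(G_\ell^+-G_\ell^-)H_\ell^+ \leq \one_{G_\ell}\one_{H_\ell} \leq G_\ell^+H_\ell^+.
$$
Define $f$ by substituting the right-hand side when $\epsilon_\ell>0$ and the left-hand side otherwise. Then $f \geq f_0$, and $f$ has level $y^{O(k)}$. The means of the products factorise, so~\eqref{abs} gives $\E(f-f_0) \ll e^{-k}\p(\Omega)$. This proves~\eqref{major}.

For (a), sum $f(n)$ over $T-1 \leq n \leq 4T$, with an error $y^{O(k)}$, and integrate over $a$. For (b), let $\rho \geq 0$ be an upper bound sieve for the primes in $(y,T^{1/100}]$, with weights supported up to $T^{1/2}$. Then $\rho(p)=1$ for $p>T$, and $\E\rho \ll \log y/\log T$. The periods of $\rho$ and $f$ are coprime, so
$$
\sum_{T<p \leq 2T} f(p) \leq \sum_{T<n \leq 2T} \rho(n)f(n)=T\,\E\rho\,\E f+O\big(T^{1/2}y^{O(k)}\big).
$$
Now use $\p(\Omega) \ll 1/\log y$ and $\Phi' \leq \Phi \leq \Phi'+1$, and integrate over $a$. In both cases the error terms are acceptable when $K$ is large.
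\end{proof}

The next two lemmas show that a primitive set which is sparse along the primes has many multiples. They are related in spirit to Sperner-type theorems for random sets, such as that of Osthus~\cite{osthus}.

\begin{lemma} \label{lemma4}
Let $j \in \N$ and $t \geq 0$. Let $\cP$ be a finite set of primes, all at least $2j(t+j)$, with $\Lambda=\sum_{p \in \cP}1/p \geq 1$. Let $\B \subset \N$ be a finite set whose elements have at most $t$ distinct prime factors in $\cP$, and suppose that
$$
\sum_{p \in \cP,~bp \in \B} \frac{1}{p} \leq \gamma\Lambda \qquad \textrm{for all \quad $b \in \N$.}
$$
Let $\K$ be the set of products $md$, where $m \in \B$ and $d$ is a product of $j$ distinct primes from $\cP$ not dividing $m$. Then
$$
\sum_{m \in \B}\frac{1}{m} \leq 4\left(\frac{j!}{\Lambda^j}+\gamma\Big(\frac{t+j}{\Lambda}\Big)^j\right)\sum_{n \in \K}\frac{1}{n}.
$$
\end{lemma}

\begin{proof}
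Let $r(n)$ be the number of representations $n=md$, and let $s=\sum_{m \in \B}1/m$. Then
$$
\sum_n \frac{r(n)}{n} \geq \frac{s}{j!}\Big(\Lambda-\frac{1}{2j}\Big)^j \geq \frac{s\Lambda^j}{2\,j!}.
$$
If $md=m'd'$, write $d=ge$ and $d'=ge'$ with $g=\gcd(d,d')$. Then $e$ and $e'$ have the same number $i$ of prime factors, $e' \mid m$, and $(m/e')e \in \B$. Given $m$ and $i \geq 1$, there are at most $t^i/i!$ choices for $e'$. For each of them the sum of $1/e$ is at most $\gamma\Lambda^i/i!$, by the hypothesis applied to the last prime in an ordered factorisation of $e$. The sum of $1/g$ is at most $\Lambda^{j-i}/(j-i)!$. Hence
$$
\sum_n \frac{r(n)^2}{n} \leq \frac{s\Lambda^j}{j!}\left(1+\gamma\sum_{i=1}^j\binom{j}{i}\frac{t^i}{i!}\right) \leq \frac{s\Lambda^j}{j!}\left(1+\gamma\frac{(t+j)^j}{j!}\right).
$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

From now on $\lambda$ denotes a positive integer, and
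$$
k=20\lambda, \qquad L=L(\lambda)=4Kk^3, \qquad y_h=2^{2^{h+2}}.
$$
Part (a) below is the original argument of Erd\H os~\cite{e35}.

\begin{lemma} \label{lemma5}
Let $h_0 \geq 0$ and $q \geq 1$ be integers, and let $I$ be a finite set of integers $h \geq h_0+L$. Let $V_p$ be independent random variables with $\p(V_p=v)=(1-1/p)p^{-v}$ for $v \geq 0$, and put
$$
X_h=\prod_{y_{h_0}<p \leq y_h,~p \nmid q} p^{V_p}.
$$
For $h \in I$ let $\B_h \subset [1,y_h]$ be a set of possible values of $X_h$, such that no element of $\B_g$ divides an element of $\B_h$ when $g<h$. Whenever $\B_h \neq \emptyset$, assume that $q \leq y_{\lfloor h/2 \rfloor}$ and
\begin{equation} \label{sparse}
\sum_{y_g<p \leq y_{g+1},~bp \in \B_h}\frac{1}{p} \leq \gamma \qquad \textrm{for all $b \in \N$ and all integers $g$ with $\frac{h+h_0}{2} \leq g<h$.}
\end{equation}
Let $\beta=\sum_{h \in I}\p(X_h \in \B_h)$, and let $\theta$ be the probability that $X_h=md$ for some $h \in I$, $m \in \B_h$ and $d \leq y_h$. Then
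$$
\textrm{\rm (a)}~~\beta \leq \theta, \qquad \textrm{\rm (b)}~~\beta \ll \lambda^{-5}(1+\gamma e^{\lambda/4})\theta, \qquad \textrm{\rm (c)}~~\beta \ll L(\gamma+e^{-k})\theta+e^{-k}.
$$
\end{lemma}

\begin{proof}
Let $H$ be the least $h \in I$ for which $X_h$ has a representation $md$ as in the definition of $\theta$, so that $\p(H<\infty)=\theta$. The event $H=g$ depends only on the $V_p$ with $p \leq y_g$. If $X_h=md$ is such a representation and $g<h$, then
\begin{equation} \label{stop}
g<H \leq h \qquad \textrm{provided that all prime factors of $d$ exceed $y_g$.}
\end{equation}
Otherwise an element of $\B_H$ would divide $X_H$, which divides $m$. In particular $X_h \in \B_h$ implies $H=h$, and (a) follows.

We will apply Lemma~\ref{lemma4} to the primes in $(y_g,y_{g'}]$, where $(h+h_0)/2 \leq g<g' \leq h$. By Mertens's theorem $(g'-g)/2 \leq \Lambda \leq g'-g$, so its hypothesis holds with $2\gamma$ in place of $\gamma$. These primes exceed $y_{\lfloor h/2 \rfloor}$. Hence they do not divide $q$, and they are large enough for both applications below. Note also that $\p(X_h=n)$ is proportional to $1/n$ on the possible values of $X_h$.

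For (b) we may assume $\lambda \geq 40$, by (a). Put $s=3+\lfloor \lambda/20 \rfloor$, and use the primes in $(y_{h-s},y_{h-3}]$ with $j=6$ and $t=2^s$. Then $d \leq y_h$, and the resulting set $\K_h$ satisfies
$$
\p(X_h \in \B_h) \ll \lambda^{-6}(1+\gamma e^{\lambda/4})\,\p(X_h \in \K_h).
$$
By~\eqref{stop}, $X_h \in \K_h$ implies $h-s<H \leq h$. Thus $\sum_h \p(X_h \in \K_h) \leq s\theta$, which gives (b).

For (c) we let the range of primes depend on $m$. Fix $h \in I$. For each $i \geq 0$ such that $\ell_i=2^iL/4$ is at most $(h-h_0)/4$, let $\cP_i$ be the set of primes in $(y_{h-2\ell_i},y_{h-\ell_i}]$. Let $\Lambda_i$ be the sum of their reciprocals, and let $\omega_i(n)$ count those which divide $n$. By Chernoff's inequality
\begin{equation} \label{chern}
\p\big(\omega_i(X_h)>(1+1/k)\Lambda_i\big) \leq \exp\big(-\ell_i/(6k^2)\big).
\end{equation}
By the pigeonhole principle there is a $t_i \in [(1+1/k)\Lambda_i,(1+2/k)\Lambda_i]$ such that the $m \in \B_h$ with $t_i-k<\omega_i(m) \leq t_i$ account for a proportion at most $k^2/\Lambda_i$ of $\p(X_h \in \B_h)$. As $\sum_i k^2/\Lambda_i \leq 1/2$, we may discard all these $m$. We also discard those with $\omega_i(m)>t_i$ for every $i$. The largest $\ell_i$ exceeds $(h-h_0)/8$, so by~\eqref{chern} their total contribution to $\beta$ is at most
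$$
\sum_{h \geq h_0+L}\exp\big(-(h-h_0)/(48k^2)\big) \ll e^{-k}.
$$

Assign each remaining $m$ to the class $\B_{h,i}$, where $i$ is least with $\omega_i(m) \leq t_i$. Then in fact $\omega_i(m) \leq t_i-k$. Lemma~\ref{lemma4}, with $\cP_i$, $j=k$ and $t=t_i-k$, gives a set $\K_{h,i}$ such that
$$
\p(X_h \in \B_{h,i}) \ll (\gamma+e^{-k})\,\p(X_h \in \K_{h,i}).
$$
Again all the multipliers $d$ are at most $y_h$. For $n \in \K_{h,i}$ the index $i$ is still the least one with $\omega_i(n) \leq t_i$, so the union $\K_h=\bigcup_i \K_{h,i}$ is disjoint.

Suppose that $X_h \in \K_{h,i}$ and $H=g \leq h-L/2$. Define $i'$ by $2\ell_{i'} \leq h-g<4\ell_{i'}$. Since $h-g<2\ell_i$ by~\eqref{stop}, we have $i'<i$, and so $\omega_{i'}(X_h)>t_{i'}$. The primes in $\cP_{i'}$ exceed $y_g$, so this last event is independent of $H=g$. By~\eqref{chern},
$$
\p(X_h \in \K_h,~H=g) \leq \p(H=g)\exp\big(-(h-g)/(24k^2)\big) \qquad \textrm{for $g \leq h-L/2$.}
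$$
Using the trivial bound $\p(H=g)$ for $h-L/2<g \leq h$, we get $\sum_h \p(X_h \in \K_h) \ll L\theta$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We take $c=1/(4K+4)$ and set
$$
\A_h=\A \cap \big(2^{2^h},2^{2^{h+1}}\big], \qquad S_h=\sum_{\alpha \in \A_h}\frac{1}{\alpha\log\alpha}, \qquad Z_h=2^{c(h+1)}.
$$
Such blocks, and second moment bounds for the union of the sets belonging to one block, are familiar from work on the Duffin--Schaeffer conjecture~\cite{aist,hpv}. Since $\A$ is $1$-spaced we have $S_h \ll 1$, so we may assume that all elements of $\A$ lie in blocks with $h \geq h^*$, for a large absolute constant $h^*$. The elements of $\A_h$ have denominator at most $\exp(Z_h)$ and numerator at most $y_h$. Put
$$
C_h=\bigcup_{g \leq h}~\bigcup_{\alpha \in \A_g}~\bigcup_{d \leq y_g} R(\alpha d,P(y_g)), \qquad U_h=U(C_h), \qquad u_h=\mu(U_h).
$$
Any two of the sets $R(\alpha d,P(y_g))$ are disjoint or nested, so $C_h$ is a disjoint union of some of them. The sequence $u_h$ is non-increasing. By~\eqref{sep}, the intervals $(\alpha-1,\alpha]$ with $\alpha \in \A_h$ are disjoint subsets of $U_{h-1}$.

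Suppose that $h \geq h^*$, $\lambda \leq 2\log h+1$ and $0 \leq h_0 \leq h-L$. Then $k \leq Z_h$ and $L \leq h/2$. With $y=\max(y_{h_0},\exp(Z_h^K))$, our choices of $c$ and $L$ give
\begin{equation} \label{range}
y^{Kk} \leq y_g \qquad \textrm{for all integers \quad $g \geq (h+h_0)/2$.}
\end{equation}
So Lemma~\ref{lemma3} applies to $C_{h_0}$, with $Z=Z_h$, whenever $T \geq y_g$ for such a $g$. Taking $w=1$ in part (a) and summing over dyadic ranges, we obtain
\begin{equation} \label{oneblock}
S_h \ll u_{h-L}+e^{-k}.
\end{equation}

\emph{Reduction to a fixed uncovered density.} Let $\lambda(h)$ be the largest $\lambda \leq 2\log h+1$ with $u_{h-L(\lambda)} \leq e^{1-\lambda}$; note that $\lambda=1$ always qualifies. Then $S_h \ll e^{-\lambda(h)}$ by~\eqref{oneblock}, so the blocks with $\lambda(h)>2\log h$ contribute $O(1)$. If $\lambda(h)=\lambda \leq 2\log h$, then $u_{h-L(\lambda+1)}>e^{-\lambda}$. For each $\lambda$, at most $L(\lambda+1)$ such blocks can have $u_h \leq e^{-\lambda}$, and together these contribute $\ll \sum_\lambda \lambda^3e^{-\lambda} \ll 1$. Every other non-empty block has its index in one of the intervals
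$$
J_\lambda=\big\{h:~h^* \leq h \leq h_{\max},~\lambda \leq 2\log h,~e^{-\lambda}<u_h \leq u_{h-L} \leq e^{1-\lambda}\big\},
$$
where $h_{\max}$ is the index of the last non-empty block. It therefore suffices to prove
\begin{equation} \label{stage}
\sum_{h \in J_\lambda} S_h \ll \lambda^{-2}.
\end{equation}

Fix $\lambda$. By Lemma~\ref{lemma1}(b) with $W=U_h$, we have $\dens C_h \ll e^{2\lambda}$ for $h \in J_\lambda$. We partition $J_\lambda$ from left to right into intervals $I=[h_1,h_2]$. Given $h_1$, put $h_0=h_1-L$, and take the largest $h_2 \geq h_1$ in $J_\lambda$ such that
\begin{equation} \label{quiet}
\dens(C_{h_2} \setminus C_{h_0}) \leq e^{-10\lambda}.
\end{equation}
If there is none, take $h_2=h_1$. Except possibly for the last interval, $\dens(C_{h_2+1} \setminus C_{h_0})>e^{-10\lambda}$. Every integer lies in at most $L+1$ of the ranges $(h_0,h_2+1]$. Hence there are $O(Le^{12\lambda})$ intervals, and the numbers $\delta_I=u_{h_0}-u_{h_2}$ satisfy $\sum_I \delta_I \ll Le^{-\lambda}$. As $L \ll \lambda^3$, the bound~\eqref{stage} will follow from
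\begin{equation} \label{key}
\sum_{h \in I} S_h \ll \lambda^{-5}e^{\lambda}\delta, \qquad \textrm{where} \quad \delta=\delta_I+e^{-15\lambda}.
\end{equation}

\emph{Removing clusters.} Fix $I$, and write $U=U_{h_0}$ and $N=N_{C_{h_2}}$. We will choose the function $w$ of Lemma~\ref{lemma3} so that $W=U \cap \{\Phi \leq 4\}$ has a period composed of primes $p \leq y_{h_0}$, and
\begin{equation} \label{cluster}
\mu(U \cap \{\Phi \geq 1/3\})+\E(\one_W N) \ll \delta.
\end{equation}
If~\eqref{quiet} holds, take $w=0$, so that $W=U$. On $U$ we have $N=N_R$ with $R=C_{h_2} \setminus C_{h_0}$. Thus Lemma~\ref{lemma1}(a) gives
$$
\E(\one_U N) \leq \delta_I+\E\big(N_R(N_R-1)\big) \ll \delta.
$$

Otherwise $I=\{h\}$ is a single block. Take $Z=Z_h$, and note that $Y \leq y_{h_0}$. For $r \in \cQ$ let $\theta^-(r)$ and $\theta^+(r)$ be the relative densities of $C_{h_0}$ and $C_h$ in $R([r]_Y,P(Y))$. These functions are obtained by averaging periodic indicators over the coordinates at the primes $p>Y$. So they have periods composed of primes $p \leq Y$, and we define them at $0$ by periodicity. Put
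$$
w=\frac{\theta^+-\theta^-}{1-\theta^-}, \qquad \pi(z)=\prod_{r \in \cQ \cap [z,z+1)}(1-\theta^-(r)),
$$
with $w=0$ where $\theta^-=1$. Write $z=n+a$ with $0<a<1$, and condition on $a$ and on the coordinates of $n$ at the primes $p \leq Y$. Apply $(*)$, in case (a), to all $\nu$ points. Up to errors $O(\nu^3/Y)=O(e^{-k})$, the conditional means of $\one_U$, $\one_{U_h}$ and $\one_U N$ are
$$
\pi, \qquad \pi\prod_{r \in \cQ \cap [z,z+1)}(1-w(r)) \qquad \textrm{and} \qquad \pi\Phi.
$$
As $1-\prod_r(1-w(r)) \geq \min(1,\Phi)/2$, the first two give $\E(\pi\min(1,\Phi)) \ll \delta$. The first and the third then give~\eqref{cluster}.

Let $\A'$ be the set of $\alpha \in \bigcup_{h \in I}\A_h$ such that $\Phi<1$ on at least half of $(\alpha-1,\alpha]$. In the first case no element is omitted. In the second, Lemma~\ref{lemma3}(a) and~\eqref{cluster} show that the omitted elements contribute $O(\delta)$ to $S_h$. We may also assume that
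\begin{equation} \label{wlarge}
\mu(W) \geq e^{-\lambda}/2.
\end{equation}
For if not, then $\mu(U)>e^{-\lambda}$ shows that we are in the second case and, by~\eqref{cluster}, that $\delta \gg e^{-\lambda}$. Then~\eqref{key} follows from~\eqref{oneblock}.

\emph{Counting multiples.} Write each $\alpha \in \A'$ as $\sigma m$, where $m$ is the part of the numerator of $\alpha$ composed of primes $p>y_{h_0}$. The sets
$$
R_\sigma=R\big(\sigma,q(\sigma)P(y_{h_0})\big)
$$
for the different values of $\sigma$ are disjoint. Let $D_\sigma=\dens R_\sigma$, and let $\gamma_\sigma$ be the mean of $|W \cap (r-1,r]|$ over $r \in R_\sigma$. Thus $\E(\one_W N_{R_\sigma})=\gamma_\sigma D_\sigma$.

For fixed $\sigma$ we apply Lemma~\ref{lemma5} with $q=q(\sigma)$ and $\B_h=\{m:~\sigma m \in \A' \cap \A_h\}$, where only the decompositions just defined are counted. The divisibility condition follows from~\eqref{sep}, and $q \leq \exp(Z_h) \leq y_{\lfloor h/2 \rfloor}$ when $\B_h \neq \emptyset$. To check~\eqref{sparse}, we may assume that $b$ is coprime to $qP(y_{h_0})$. The function
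\begin{equation} \label{local}
n \mapsto |W \cap (\sigma n-1,\sigma n]|
\end{equation}
has a period composed of primes dividing $qP(y_{h_0})$, all of which are at most the number $y$ in~\eqref{range}. Hence the mean value in Lemma~\ref{lemma3}(b), for $\xi=\sigma b$, equals $\gamma_\sigma$. Each prime $p$ with $bp \in \B_h$ contributes at least $1/2$ to the sum in that lemma. Summing over dyadic ranges, we get~\eqref{sparse} with $\gamma \ll \gamma_\sigma+e^{-k}$.

Let $\beta_\sigma$ and $\theta_\sigma$ be the quantities of Lemma~\ref{lemma5}. For a random point $\sigma n$ of $R_\sigma$, the exponents $v_p(n)$ with $p \nmid qP(y_{h_0})$ are distributed as the $V_p$, and are independent of~\eqref{local}. For $\alpha=\sigma m \in \A' \cap \A_h$ we have
$$
D_\sigma\,\p(X_h=m)=\frac{1}{\alpha}\prod_{p \leq y_h}\Big(1-\frac{1}{p}\Big) \gg \frac{1}{\alpha\log\alpha}.
$$
Moreover, the event defining $\theta_\sigma$ implies $\sigma n \in C_{h_2}$. Together with~\eqref{cluster} this gives
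\begin{equation} \label{two}
\sum_{\alpha \in \A'}\frac{1}{\alpha\log\alpha} \ll \sum_\sigma D_\sigma\beta_\sigma \qquad \textrm{and} \qquad \sum_\sigma D_\sigma\gamma_\sigma\theta_\sigma \leq \E(\one_W N) \ll \delta.
\end{equation}

We now distinguish three ranges of $\gamma_\sigma$. By Lemma~\ref{lemma5}(a) and~\eqref{two},
$$
\sum_{\gamma_\sigma>e^{-\lambda/2}} D_\sigma\beta_\sigma \ll e^{\lambda/2}\delta.
$$
By Lemma~\ref{lemma5}(b), \eqref{wlarge} and~\eqref{two},
$$
\sum_{\mu(W)/2<\gamma_\sigma \leq e^{-\lambda/2}} D_\sigma\beta_\sigma \ll \lambda^{-5}e^{\lambda}\delta.
$$
Finally, Lemma~\ref{lemma1}(b) shows that the union of the sets $R_\sigma$ with $\gamma_\sigma \leq \mu(W)/2$ has density $O(e^{2\lambda})$. So Lemma~\ref{lemma5}(c) and~\eqref{two} give
$$
\sum_{\gamma_\sigma \leq \mu(W)/2} D_\sigma\beta_\sigma \ll L\delta+Le^{2\lambda-k} \ll \lambda^3\delta.
$$
Each of these three bounds is $O(\lambda^{-5}e^\lambda\delta)$. This establishes~\eqref{key}, and hence~\eqref{stage}. Summing over $\lambda$ completes the proof.
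\end{proof}

\end{document}
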